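\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\De}{\Delta}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\blk}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}
\title[A closed formula for determinantal Hamiltonian flows]
{A closed formula for determinantal Hamiltonian flows on the matrix
affine Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman and Yakimov proved that every minor has a complete,
quasi-exponential Hamiltonian flow for the standard quadratic Poisson
structure on complex $m \times n$ matrices. We give a short proof of their
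theorem by writing down the flow and differentiating it once. The flow
multiplies the initial matrix on each side by an explicit block unipotent
matrix, and the verification uses only the Leibniz rule and Cramer's rule.

The formula also sharpens the theorem. If the minor takes a value
$\delta \neq 0$, the matrix entries are linear combinations of $1$,
$e^{\pm \delta t}$, $e^{\pm 2\delta t}$. If it vanishes, they are at most
quadratic in $t$. Completeness of the Kogan--Zelevinsky and
Gelfand--Zeitlin flows follows directly.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $M_{m,n}$ be the space of complex $m \times n$ matrices, with
coordinates $x_{ij}$. The bracket
\begin{equation}\label{br}
\{x_{ij}, x_{kl}\} = \big(\sign(k-i) + \sign(l-j)\big)\, x_{il} x_{kj}
\end{equation}
defines a Poisson structure $\pi_{m,n}$ on it, and the pair
$(M_{m,n}, \pi_{m,n})$ is known as the matrix affine Poisson space; see
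\cite{GSV, BGY} for its geometry. For $m=n$ we write $(M_n, \pi_n)$. In
that case \eqref{br} extends the standard Poisson Lie structure of
$\GL_n(\Cset)$. The Hamiltonian flow of a function $H$ is given by
$x_{ij}' = \{x_{ij}, H\}$. It is called complete if all of its integral
curves are defined for all $t \in \Cset$.

Let $\De_{I,J}$ be the minor with row set $I$ and column set $J$, where
$|I|=|J|=r \geq 1$. Motivated by the work of Kostant and Wallach \cite{KW}
on the linear Poisson structure of $\mathfrak{gl}_n^*$, Gekhtman and
Yakimov proved the following \cite[Theorem 2.2]{GY}.

\medskip
{\em The Hamiltonian flow of $\De_{I,J}$ is complete. Along any integral
curve, every matrix entry has the form
\begin{equation}\label{quasi}
p(t) + \sum_{a=1}^N p_a(t) e^{\alpha_a t}, \qquad
\deg p \leq 2r-1, \quad \deg p_a \leq 2r-2,
\end{equation}
where $p, p_1, \ldots, p_N$ are polynomials and $\alpha_a \in \Cset^*$.}
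\medskip

Their proof starts from two results of \cite{GSV} on the bracket of an
entry with a minor, and separates the entries into three cases. The entries
of the minor are conserved. The other entries in its rows and columns
satisfy $r \times r$ linear systems with constant coefficients, and the
remaining ones are found by a quadrature. The spectra of the linear systems
are not determined, and the degrees in \eqref{quasi} allow for their
possible Jordan blocks. Later Lu and Mi \cite{LM} proved completeness for
the twisted generalized minors on the double Bruhat cells of a simply
connected complex semisimple group. They construct Poisson embeddings
involving generalized Bruhat cells, and then solve a triangular system in
Bott--Samelson coordinates.

In Section \ref{s2} we prove the theorem above by exhibiting the flow:
\[
X(t) = \blk{1}{0}{U(t)}{1} X(0) \blk{1}{V(t)}{0}{1}.
\]
The blocks are determined by $I$ and $J$, and each entry of $U(t)$ and
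$V(t)$ is a constant times $\int_0^{\pm t} e^{\delta s}\, ds$, where
$\delta = \De_{I,J}(X(0))$. The proof starts from \eqref{br} and consists
of one differentiation. It needs no lemma on brackets of minors, no case
analysis of the entries and no Jordan form. The formula identifies the
exponents in \eqref{quasi} as $\pm\delta$, $\pm 2\delta$, and replaces the
degree bounds by bounds independent of $r$.

Our four blocks correspond to the cases in \cite{GY}. The additional step
is to multiply the off-diagonal blocks by the adjugate of the submatrix
defining the minor, which makes their equations diagonal. The relations
behind this are classical limits of known quasi-commutation relations
between quantum minors \cite{LZ, Sc}; see Remark \ref{origin}. We do not
use those results, and we have not found the formula for the flow in the
literature.

The last two sections recover the other completeness results of \cite{GY}.
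Section \ref{s3} treats the integrable systems of Kogan and Zelevinsky
\cite{KZ}. Section \ref{s4} treats the Gelfand--Zeitlin system, for which
\cite{GY} gives a separate computation in five cases. Here each of its
flows is a composition of at most two flows from Section \ref{s2}.

\section{The Hamiltonian flow of a minor}\label{s2}

Fix $I$ and $J$ with $|I|=|J|=r \geq 1$, and display a matrix
$X \in M_{m,n}$ as
\[
X = \blk{A}{B}{C}{D},
\]
where $A$ is the submatrix with rows in $I$ and columns in $J$. The sets
$I$ and $J$ need not be intervals: {\em in every block, rows and columns
keep their original labels}. Let $A^\#$ be the adjugate of $A$, with rows
labelled by $J$ and columns by $I$, and let $\delta = \det A$. By Cramer's
rule,
\[
A A^\# = \delta \cdot 1, \qquad A^\# A = \delta \cdot 1, \qquad
(A^\#)_{lk} = \partial \De_{I,J} / \partial x_{kl}.
\]
For a matrix $Y$ with labelled rows and columns, define $R(Y)$ by
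\[
R(Y)_{ab} = \sign(b-a)\, Y_{ab}.
\]

We first put Hamilton's equations in the usual $r$-matrix form (cf.\
\cite{STS}). Let $G$ be the $n \times m$ matrix with entries
$G_{lk} = \partial \De_{I,J}/\partial x_{kl}$. The Leibniz rule and
\eqref{br} give
\begin{align*}
\{x_{ij}, \De_{I,J}\}
&= \sum_{k,l} \big(\sign(k-i) + \sign(l-j)\big)\, x_{il} G_{lk} x_{kj} \\
&= \big( R(XG) X - X R(GX) \big)_{ij}.
\end{align*}
Here
\[
G = \blk{A^\#}{0}{0}{0}, \qquad
XG = \blk{\delta \cdot 1}{0}{C A^\#}{0}, \qquad
GX = \blk{\delta \cdot 1}{A^\# B}{0}{0}.
\]
Since $R$ annihilates diagonal entries, the flow of $\De_{I,J}$ is
\begin{equation}\label{ham}
X' = \blk{0}{0}{R(C A^\#)}{0} X - X \blk{0}{R(A^\# B)}{0}{0}.
\end{equation}

From now on $A$, $B$, $C$, $D$ and $\delta$ refer to a fixed initial point
$X_0$. Put $f(t) = \int_0^t e^{\delta s}\, ds$, and define matrices $U(t)$
and $V(t)$ by
\begin{align*}
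U(t)_{ik} &= f\big(\sign(k-i)\, t\big)\, (C A^\#)_{ik},
& i &\notin I, \; k \in I, \\
V(t)_{lj} &= f\big(\sign(l-j)\, t\big)\, (A^\# B)_{lj},
& l &\in J, \; j \notin J.
\end{align*}

\begin{theorem}\label{main}
The Hamiltonian flow of $\De_{I,J}$ on $(M_{m,n}, \pi_{m,n})$ is complete.
The integral curve through $X_0$ is
\begin{equation}\label{flow}
X(t) = \blk{1}{0}{U}{1} X_0 \blk{1}{V}{0}{1}
= \blk{A}{B + AV}{C + UA}{D + UB + CV + UAV}.
\end{equation}
Its entries are linear combinations of $1$, $e^{\pm \delta t}$,
$e^{\pm 2 \delta t}$ if $\delta \neq 0$, and polynomials of degree at most
$\min(2, 2r-1)$ if $\delta = 0$. In particular, they have the form
\eqref{quasi}.
\end{theorem}

\begin{proof}
The curve \eqref{flow} is entire, and $X(0) = X_0$ because $f(0)=0$. Its
derivative is
\[
X' = \blk{0}{AV'}{U'A}{U'(B+AV) + (C+UA)V'}
= \blk{0}{0}{U'}{0} X + X \blk{0}{V'}{0}{0}.
\]
From $f' = 1 + \delta f$ and Cramer's rule we get
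\begin{align*}
U' &= R(C A^\# + \delta U) = R\big( (C + UA) A^\# \big), \\
V' &= - R(A^\# B + \delta V) = - R\big( A^\# (B + AV) \big).
\end{align*}
As $A$, $B+AV$ and $C+UA$ are the blocks of $X(t)$, this is precisely
\eqref{ham}.

The entries of $X(t)$ have degree at most two in $f(t)$ and $f(-t)$. If
$\delta \neq 0$, then $f(\pm t) = (e^{\pm \delta t} - 1)/\delta$. If
$\delta = 0$, then $f(\pm t) = \pm t$, and the only quadratic term is
$UAV$. That term vanishes for $r=1$, because then $A = \delta = 0$.
\end{proof}

\begin{remark}\label{origin}
Up to sign, the entries of $C A^\#$ and $A^\# B$ are the minors that differ
from $\De_{I,J}$ in one row or one column. Along \eqref{flow} each of them
is multiplied by $e^{\delta t}$ or $e^{-\delta t}$. This reflects the fact
that the corresponding quantum minors quasi-commute, a special case of the
criteria of Leclerc--Zelevinsky \cite{LZ} and Scott \cite{Sc}. Brackets of
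arbitrary pairs of minors are computed in \cite[Section 7]{Go}.
\end{remark}

\begin{example}
All the listed exponents occur, and so does degree two. Take $m=n=3$ and
$I=J=\{1,3\}$. With rows and columns in their natural order, the matrices
\[
\begin{pmatrix}
1 & e^{-t} & 0 \\ e^{-t} & e^{-2t} + e^{2t} & e^{t} \\ 0 & e^{t} & 1
\end{pmatrix}
\quad \mbox{and} \quad
\begin{pmatrix}
1 & 1-2t & 1 \\ 1-2t & 4t^2 - 2t & -2t \\ 1 & -2t & 1
\end{pmatrix}
\]
are instances of \eqref{flow} with $\delta = 1$ and $\delta = 0$,
respectively.
\end{example}

\section{The Kogan--Zelevinsky integrable systems and Hamiltonian
actions}\label{s3}

Denote the time $t$ flow of a minor $H$ by $\Phi_H^t$. By \eqref{flow},
$\Phi_H^t(X)$ is holomorphic on $\Cset \times M_{m,n}$. Functions that
Poisson commute have commuting Hamiltonian vector fields, and complete
commuting vector fields have commuting flows. Hence Theorem \ref{main}
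gives:

\begin{corollary}\label{action}
If the minors $H_1, \ldots, H_d$ Poisson commute, then
\[
(t_1, \ldots, t_d) \cdot X = \Phi_{H_1}^{t_1} \cdots \Phi_{H_d}^{t_d}(X)
\]
is an analytic Hamiltonian action of $\Cset^d$ on $(M_{m,n}, \pi_{m,n})$,
and it preserves $H_1, \ldots, H_d$.
\end{corollary}

To each reduced expression of the longest element of $S_n$, Kogan and
Zelevinsky \cite{KZ} attach $n(n-1)/2$ minors that Poisson commute on
$(M_n, \pi_n)$. Applied to these, Corollary \ref{action} is
\cite[Corollary 3.2]{GY}. The outer factors in \eqref{flow} have
determinant one, so the actions restrict to $\GL_n(\Cset)$ and
$\SL_n(\Cset)$.

\section{The Gelfand--Zeitlin integrable system on
$(M_n, \pi_n)$}\label{s4}

Write $[a,b] = \{a, a+1, \ldots, b\}$. The Gelfand--Zeitlin Hamiltonians
introduced in \cite{GY} are
\begin{equation}\label{GZ}
\frac{\De_{[1,k],[l-k+1,l]}}{\De_{[k+1,l],[1,l-k]}}, \quad
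1 \leq k < l \leq n, \qquad
\De_{[1,l],[1,l]}, \quad 1 \leq l \leq n.
\end{equation}
Let $D_n \subset M_n$ be the zero set of the product of their denominators.
The next statement contains \cite[Theorem 4.5]{GY} and gives a simpler form
for the entries.

\begin{theorem}\label{thGZ}
Let $h$ be a function in \eqref{GZ}, and let $X_0 \in M_n$ be a point where
its denominator is nonzero. The integral curve $\gamma$ of $h$ through
$X_0$ is defined on all of $\Cset$. Its entries are Laurent polynomials in
$e^{h(X_0) t}$ if $h(X_0) \neq 0$, and polynomials of degree at most two if
$h(X_0) = 0$. If $X_0 \notin D_n$, then $\gamma^{-1}(D_n)$ is discrete.
\end{theorem}

\begin{proof}
The last claim follows from the first: along $\gamma$, the product of the
denominators is an entire function that is nonzero at $t=0$. If $h$ is a
minor, the other claims are part of Theorem \ref{main}.

Let $h = H/K$ be one of the ratios, and put $a = H(X_0)$ and
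$b = K(X_0) \neq 0$. Every entry of $K$ lies strictly below and strictly to
the left of every entry of $H$, so $\{H, K\} = 0$ by \eqref{br}. By
Corollary \ref{action}, $H$ and $K$ generate an action of $\Cset^2$, and
$H=a$, $K=b$ on the orbit of $X_0$. On this orbit
\[
\{\,\cdot\,, h\} = \frac{1}{b} \{\,\cdot\,, H\}
- \frac{a}{b^2} \{\,\cdot\,, K\},
\]
and therefore
\[
\gamma(t) = \Phi_K^{-at/b^2}\, \Phi_H^{t/b} (X_0), \qquad t \in \Cset.
\]
If $a = 0$, then $\gamma(t) = \Phi_H^{t/b}(X_0)$, which has degree at most
two by Theorem \ref{main}. If $a \neq 0$, we apply \eqref{flow} first with
$\delta = a$ and time $t/b$, and then with $\delta = b$ and time $-at/b^2$.
In each step the product of $\delta$ and the time is $\pm h(X_0)\, t$.
Formula \eqref{flow} is polynomial in the initial point and in the values
of $f$, so the entries of $\gamma(t)$ are polynomials in
$e^{\pm h(X_0) t}$.
\end{proof}

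\end{document}
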